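# Global Convergence of an Algorithm for $C^2$-splines on Symmetric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cubic splines on a Riemannian symmetric space can be assembled from generalized Bézier curves, provided one can solve the nonlinear equations for $C^2$ continuity. Bogfjellmo, Modin and Verdier proved that a fixed-point iteration solves them when $KD$ is sufficiently small, where $K^2$ bounds the curvature and $D$ the spacing of the data. We remove this hypothesis. The equations characterize the critical points of the energy of the control polygon. We deduce that a spline exists for all data on every Riemannian symmetric space, and that a safeguarded form of the iteration always converges to one. Convergence is linear for almost all data, and for all data on Hadamard symmetric spaces. We also find the optimal smallness condition. If $KD\tan(KD/2)<1$ on the first branch, that is, $KD<1.3065\ldots$, the short spline is unique and is reached with asymptotic rate at most $\frac12(1+KD\tan(KD/2))$. Both the threshold and the rate are sharp.

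**MSC-2020:** 41A15, 65D07, 53C35, 65K10

**Keywords:** De Casteljau, cubic spline, symmetric space, cut locus, global convergence

## 1 Introduction

This paper concerns the following task.

**Problem 1.1.** Given points $p_0,\dots,p_N$ on a Riemannian symmetric space $M$, and natural or clamped boundary conditions, compute a $C^2$ curve $\gamma\colon[0,N]\to M$ with $\gamma(i)=p_i$ whose pieces are cubic generalized Bézier curves.

In $\mathbb R^n$ one tridiagonal system solves this problem, whatever the data. On a curved space there are two main substitutes for cubic polynomials. *Riemannian cubics* [13] minimize the mean squared acceleration. With natural boundary conditions a minimizer need not exist [10]. With clamped conditions it exists, and it is unique for sufficiently fine samples of a smooth curve [9]. *Generalized Bézier curves* [14] are instead given explicitly by De Casteljau's algorithm; see the survey [8]. Their control points can be chosen with a view to small acceleration [2, 3]. In Problem 1.1 they must satisfy the $C^2$ conditions of Popiel and Noakes [15] together with the boundary conditions.

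The closest earlier work is by Bogfjellmo, Modin and Verdier [4]. They simplified the $C^2$ conditions on symmetric spaces and turned them into a fixed-point iteration. Their main theorem gives linear convergence when $KD$ is sufficiently small, and in the clamped case it also needs small boundary velocities. The threshold is not quantified. We know of no later improvement, and of no existence theorem for Problem 1.1 with arbitrary data.

We prove the following.

1. The $C^2$ conditions are variational, and Problem 1.1 has a solution for all data (Theorem 2.2).
2. With a step-size safeguard, and a second safeguard if $M$ has cut points, the iteration of [4] converges for all data (Theorem 3.1). Without safeguards it can diverge (§4.2).
3. The optimal threshold for uniqueness and linear stability is $KD<1.3065\ldots$, and below it we obtain the optimal rate (Theorem 3.2). In nonnegative curvature, which covers the examples of [4], one truncation is then the only change needed in the iteration.

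Section 2 introduces the energy, and Section 3 contains the algorithm and the convergence theorems. Section 4 gives the examples that establish sharpness, and Section 5 lists what remains open. The other proofs are in Appendices A–D.

## 2 Generalized Bézier curves and their control polygons

### 2.1 Symmetric spaces

Let $M$ be a connected Riemannian symmetric space, and let $s_p$ be the geodesic symmetry at $p$. For $v\in T_pM$, let $E_p(v)$ be the transvection along $t\mapsto\exp_p(tv)$ that takes $p$ to $\exp_pv$. Its differential at $p$ is the parallel transport $P_v$. With $R_v=R(\cdot,v)v$, the Jacobi equation gives
$$
d(\exp_p)_v=P_vS_v,\qquad S_v=\frac{\sin\sqrt{R_v}}{\sqrt{R_v}}. \tag{1}
$$
The operator $S_v$ is self-adjoint, $S_{-v}=S_v$, and $S_vv=v$.

We call $v$ *shortest* if $|v|=d(p,\exp_pv)$, and *regular* if $tv$ is shortest for some $t>1$. Then $S_v\ge0$ and $S_v>0$, respectively. We write $\log_pq$ for a shortest vector with endpoint $q$. The pair $(p,q)$ is *regular* if this vector is regular, that is, if $q$ is not a cut point of $p$. A *Hadamard* space is simply connected with nonpositive curvature; all pairs in it are regular.

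### 2.2 Cubic splines and the $C^2$ condition

Put $[p,q]_t=\exp_p(t\log_pq)$. The cubic Bézier curve with control polygon $b_0^0,\dots,b_3^0$ is $t\mapsto b_0^3$, where $b_j^{l+1}=[b_j^l,b_{j+1}^l]_t$. It is well defined and smooth whenever the three legs of the polygon are regular (Lemma A.2).

**Definition 2.1.** A *cubic spline* through $p_0,\dots,p_N$ is a $C^2$ curve whose restriction to each $[i,i+1]$ is a cubic Bézier curve with control polygon $p_i,q_i^+,q_{i+1}^-,p_{i+1}$, all legs being regular.

We assume $N\ge2$. Continuity of $\gamma'$ means that $q_i^\pm=\exp_{p_i}(\pm v_i)$, so the unknown is $v=(v_1,\dots,v_{N-1})$. We use the boundary conditions of [4].

- *Clamped:* $v_0$ and $v_N$ are prescribed regular vectors.
- *Natural:* $q_0^+=[p_0,q_1^-]_{1/2}$ and $q_N^-=[p_N,q_{N-1}^+]_{1/2}$. For a spline we require these two pairs to be regular. The acceleration then vanishes at both ends.

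We call $v$ regular if all these regularity requirements hold. Following [4], set
$$
w_i=\log_{p_i}\big(E_{p_i}(-v_i)\,q_{i+1}^-\big)-\log_{p_i}\big(E_{p_i}(v_i)\,q_{i-1}^+\big),\qquad \delta_i=w_i-2v_i .
$$
The $C^2$ condition of [4] is $\delta=0$.

### 2.3 The energy of the control polygon

Define
$$
\mathcal E=\frac12\sum_{i=0}^{N-1}\Big(d(p_i,q_i^+)^2+d(q_i^+,q_{i+1}^-)^2+d(q_{i+1}^-,p_{i+1})^2\Big).
$$
We regard $\mathcal E$ as a function of $v$, or of the points $q_1^+,\dots,q_{N-1}^+$.

**Theorem 2.2.** *Let $M$ be any Riemannian symmetric space, with either boundary condition.*

1. *A regular $v$ defines a cubic spline if and only if it is a critical point of $\mathcal E$.*
2. *Minimizers of $\mathcal E$ exist and are regular. Hence a cubic spline exists for all data.*
3. *If $M$ is a Hadamard space, the cubic spline is unique.*

*Outline of proof.* Since $q_i^-=s_{p_i}q_i^+$ and $s_{p_i}$ is an isometry, the polygon can be unfolded into a chain of springs. The force on $q_i^+$ is then the parallel transport of $\delta_i$. A spring that reaches a cut point has two shortest directions, which cannot happen at a minimum. Details are in Appendix B.

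## 3 Numerical algorithm

The iteration of [4] is
$$
v_i\mapsto \tfrac12v_i+\tfrac14w_i=v_i+\tfrac14\delta_i . \tag{2}
$$
We add safeguards based on $\mathcal E$. Call a move of length $s$ *acceptable* if it lowers $\mathcal E$ by at least $s^2/10$. We write $|h|^2=\sum_i|h_i|^2$.

The algorithm has two variants. In the *plain* variant, $T$ is the identity. In the *truncated* variant, $T$ is the radial projection onto the ball of radius $\pi/(2K)$, with $K$ as in §3.1. If two points are joined by several shortest geodesics, any one is chosen and used at both ends.

> **Algorithm 1.** Start from $v=0$. For $k=1,2,\dots$, put $\Sigma_k=\{2^{-2},\dots,2^{-k-1}\}$ and do the following.
>
> 1. Compute $h_i=Tw_i-2v_i$ for all $i$.
> 2. *Damping.* Take as a candidate $v+\tau h$, for the largest $\tau\in\Sigma_k$ for which this move, of length $|\tau h|$, is acceptable.
> 3. *Probing* (plain variant only, and only if $M$ has cut points). For each $i$, each $\tau\in\Sigma_k$, and each $e=\log_{q_i^+}y$ with $y\in\{p_i,\ q_{i+1}^-,\ s_{p_i}q_{i-1}^+\}$, move $q_i^+$ alone to $\exp_{q_i^+}(-\tau e)$ and recompute $v_i=\log_{p_i}q_i^+$. Keep this as a candidate if the move, of length $|\tau e|$, is acceptable.
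> 4. Replace $v$ by a candidate of least energy, if there is one.

Only the three geometric operations used in [4] are needed.

### 3.1 Convergence results

Define the *anchors* by $a_i=p_i$, except that $a_0=q_0^+$ and $a_N=q_N^-$ in the clamped case. Up to a constant, $\mathcal E$ depends on the data only through the anchors. Linear convergence means that the error is $O(\vartheta^k)$ for some $\vartheta<1$.

**Theorem 3.1.** *On every Riemannian symmetric space, for all data and either boundary condition, the plain variant of Algorithm 1 converges to the control points of a cubic spline. The convergence is linear for all $(a_0,\dots,a_N)$ outside a null set in $M^{N+1}$. If $M$ is a Hadamard space, it is linear for all data.*

Now put $D=\max_id(a_i,a_{i+1})$, and choose $K>0$ with
$$
|\sec|\le K^2,\qquad \operatorname{inj}(M)\ge\pi/K .
$$
If $M$ is simply connected, its cut locus is its first conjugate locus [7]. The second condition then follows from the first, so the curvature constant of [4] is admissible. Let
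$$
\psi(\ell)=\ell\tan(\ell/2),
$$
and let $\rho_*=1.3065\ldots$ be the root of $\psi=1$ in $(0,\pi)$. Note that $\rho_*<5\pi/12$, since $\psi(5\pi/12)=1.004\ldots$.

**Theorem 3.2.** *Suppose that $KD<\rho_*$, with either boundary condition, and put*
$$
\theta=\tfrac12\big(1+KD\tan(KD/2)\big)<1 .
$$

1. *Exactly one cubic spline $v^*$ is short, in the sense that $K|v_i^*|\le\pi/4$ for $0<i<N$. It is the unique minimizer of $\mathcal E$, and $|v_i^*|\le\frac35D$.*
2. *The Jacobian of (2) at $v^*$ has spectral radius at most $\theta$. The truncated variant of Algorithm 1 converges to $v^*$, coincides with (2) after finitely many steps, and satisfies $\limsup_k|v^k-v^*|^{1/k}\le\theta$.*
3. *If $M$ has nonnegative curvature, $\tau=\frac14$ is always acceptable. The truncated variant is then simply $v_i\mapsto\frac12v_i+\frac14Tw_i$.*
4. *Both constants are optimal on the unit sphere. There are data for which the spectral radius tends to $\theta$ as $N\to\infty$. For $\rho_*<D<5\pi/12$ and large $N$, there are data with at least three short splines, one of them linearly unstable for (2).*

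If $M$ is not simply connected, one may also apply the theorem on the universal cover, where $K$ depends only on the curvature. The result projects to a spline on $M$ when $\frac65D<\operatorname{inj}(M)$, by Lemma C.1.

*Outline of proofs.*

1. Both variants are descent methods for $\mathcal E$, and probing excludes limit points that are not regular (§D.1). The Łojasiewicz inequality and Sard's theorem then give Theorem 3.1 (§D.2).
2. A maximum principle bounds the legs at every fixed point of the truncated iteration (Lemma C.1).
3. Convexity in the Euclidean cone over $M$ shows that such a point is the unique minimizer, with sharp Hessian bounds (Proposition C.3). This gives parts 1 and 2 of Theorem 3.2 (§D.3).
4. Part 3 is proved in §D.4 and part 4 in §4.1.

## 4 Examples

We use the unfolded anchors $z_i$, the unfolded control points $x_i$, and the weight $\kappa$ of Appendix B.

### 4.1 The sphere

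On the unit sphere $S^2$, let the $p_i$ alternate between two points at distance $D<5\pi/12$. First take clamped conditions with $v_0=v_N=0$. The $z_i$ are equally spaced along a great circle $C$, and $v=0$ is a spline.

On displacements $\xi_i$ normal to $C$, with $\xi_0=\xi_N=0$, the Hessian of $\mathcal E$ is
$$
2\sum_i\xi_i^2+\frac D{\sin D}\sum_i\big((\xi_i^2+\xi_{i+1}^2)\cos D-2\xi_i\xi_{i+1}\big).
$$
Its least eigenvalue is
$$
2+\frac{2D}{\sin D}\Big(\cos D-\cos\frac\pi N\Big)\longrightarrow 2-2\psi(D)\qquad(N\to\infty).
$$
By (16) below, the Jacobian of (2) has an eigenvalue tending to $\frac12(1+\psi(D))$.

If $D>\rho_*$ and $N$ is large, this eigenvalue exceeds $1$ and the spline is a saddle point of $\mathcal E$. Minimize $\mathcal E$ subject to $|v_i|\le\pi/4$. By §C.1 and Lemma C.1, a minimizer is a short spline. It does not lie in $C$, because there the constrained energy is a strictly convex quadratic function, minimized at the saddle point. Its mirror image in $C$ is a third short spline.

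For natural conditions, start from the classical natural spline inside $C$. In unfolded coordinates it satisfies $4v_i=v_{i-1}+v_{i+1}$, so $|v_i|=O\big((2-\sqrt3)^{\min(i,N-i)}\big)$. Slowly varying displacements supported in the middle third give the same limiting Rayleigh quotient $2-2\psi(D)$, and the rest of the argument is unchanged.

This proves Theorem 3.2(4). It also shows that the uniqueness assertion in [4, §2.5] needs a hypothesis such as ours.

### 4.2 The hyperbolic plane

Take $N=2$ and a unit-speed geodesic $\Gamma$. Place $z_0$ and $z_2$ on opposite sides of $\Gamma$, at distance $7$ along the perpendicular through $\Gamma(0)$. Let $z_1=\Gamma(s)$. By symmetry, (2) keeps $x_1=\Gamma(t)$ on $\Gamma$. It starts at $t=s$ and acts by
$$
f_s(t)=\tfrac12\big(t+s-\kappa\,\ell(t)\ell'(t)\big),\qquad \cosh\ell(t)=\cosh7\cosh t .
$$
The unique fixed point $t_s$ is analytic in $s$. It is repelling for small $s$, since $f_0'(0)=\frac12(1-7\kappa\coth7)<-1$. The orbit can therefore converge only if $f_s^k(s)=t_s$ for some $k$.

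The analytic function $s\mapsto f_s^k(s)-t_s$ has derivative $f_0'(0)^k\big(1-(1+7\kappa\coth7)^{-1}\big)\neq0$ at $s=0$, so its zeros are isolated. Hence (2) diverges for all but countably many small $s$, and the damping in Theorem 3.1 cannot be omitted.

## 5 Outlook

The following questions are not settled here.

- For $KD<\rho_*$ we prove local convergence of (2), and convergence from $v=0$ with safeguards. We do not know whether the safeguards can be dropped throughout this range.
- The rate $\theta$ is independent of $N$, but we give no bound on the length of the initial transient.
- For the exceptional data in Theorem 3.1 we prove convergence without a rate.
- The variational principle uses the isometries $s_p$ and equally spaced knots. Other manifolds and other knots need a different argument.

## Appendix A. Identities and bounds on symmetric spaces

The first lemma is essentially Sakai's description of the cut locus [16] combined with Kostant's convexity theorem [12]. We give a direct proof.

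**Lemma A.1.** *There is an isometry-invariant seminorm $\nu$ on the tangent spaces of $M$ with the following properties.*

1. *$X$ is shortest if and only if $\nu(X)\le1$. Hence $X$ is regular if and only if $\nu(X)<1$.*
2. *If $\nu(X)=1$, a second shortest vector has the same endpoint.*
3. *If $y=\exp_xe$, $z=\exp_yf$ and $\nu(e)+\nu(f)<1$, then $(x,z)$ is regular and $\nu(\log_xz)\le\nu(e)+\nu(f)$.*

*Proof.* Let $\mathfrak h\oplus\mathfrak m$ be the Cartan decomposition at $p$ of the Lie algebra of the isometry group, and identify $\mathfrak m$ with $T_pM$. We use the following fact for $X,Z\in\mathfrak m$:
$$
\langle[\xi,X],Z\rangle=0\ \text{ for all }\xi\in\mathfrak h\quad\Longrightarrow\quad[X,Z]=0. \tag{3}
$$
Indeed, $\xi=[A,B]$ gives $\langle R(A,B)X,Z\rangle=0$ for all $A,B\in\mathfrak m$. So $R(X,Z)=0$, and $\mathfrak h$ acts faithfully on $\mathfrak m$.

Put $L=\{Y\neq0:\exp_pY=p\}$ and
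$$
\nu(X)=\sup_{Y\in L}\frac{2\langle X,Y\rangle}{|Y|^2},
$$
with $\nu=0$ if $L$ is empty. The set $L$ is closed, symmetric, isotropy-invariant and bounded away from $0$. Thus $\nu$ is an invariant seminorm, and the supremum is attained if $L\neq\emptyset$. By (3), a maximizer $Y$ commutes with $X$. Hence
$$
\exp_p(X-Y)=\exp_pX,\qquad |X-Y|^2=|X|^2+(1-\nu(X))|Y|^2 .
$$
This shows that $X$ is not shortest if $\nu(X)>1$. It also reduces (2) to (1).

Conversely, suppose that $X$ is not shortest. After shrinking $X$ slightly we may assume that $S_X$ is invertible. Let $P_XZ$ be the final velocity of a shortest geodesic from $p$ to $\exp_pX$, so $|Z|<|X|$. The Killing field of $\xi\in\mathfrak h$ is orthogonal to every geodesic from $p$, and its value at $\exp_pX$ is $P_XS_X[\xi,X]$. By (3), $[X,S_XZ]=0$. So $S_XZ\in\ker R_X$, where $S_X$ is the identity, and therefore $Z=S_XZ$ commutes with $X$. It follows that $Y=X-Z$ lies in $L$. Since $|X-Y|<|X|$, we get $\nu(X)>1$.

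For (3) of the lemma, assume $L\ne\emptyset$ and put $c(t)=\exp_y(tf)$. Let $X(t)=\log_xc(t)$ for as long as this vector is regular. At a time when the locally Lipschitz function $\nu(X(t))$ is differentiable, choose a maximizer $Y$ for $X(t)$. Since $S_XY=Y$,
$$
\frac d{dt}\nu(X)=\frac{2\langle\dot X,Y\rangle}{|Y|^2}=\frac{2\langle P_X^{-1}\dot c,Y\rangle}{|Y|^2}\le\nu(f).
$$
Here we used that parallel transport is induced by isometries. Thus $\nu(X(t))\le\nu(e)+t\nu(f)<1$, and $c$ never reaches the cut locus of $x$. ∎

**Lemma A.2.** *A cubic Bézier curve $\gamma$ with regular legs is smooth on $[0,1]$. If its first control points are $p$, $q=\exp_pv$ and $q'$, then $\gamma'(0)=3v$ and*
$$
\nabla_t\gamma'(0)=6(y-v),\qquad y=S_v^{-1}P_v^{-1}\log_qq'.
$$

The derivative formulas are due to Popiel and Noakes [15].

*Proof.* Suppose that the legs at one level of De Casteljau's algorithm have $\nu\le\nu_0<1$. Consecutive points at the next level are joined by two geodesic pieces with $\nu\le(1-t)\nu_0$ and $\nu\le t\nu_0$. By Lemma A.1(3), the new legs again have $\nu\le\nu_0$. So every logarithm in the construction is smooth.

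Use normal coordinates at $p$. For $x=O(t)$ we have $[x,x']_t=x+t\log_xx'+O(t^3)$. Also $\log_0x'=x'$ and $\log_{sv}v=(1-s)v$. Starting from $b_0^1=tv$ and $b_1^1=v+ty+O(t^2)$, we obtain
$$
b_0^2=2tv+t^2(y-v)+O(t^3),\qquad b_1^2=v+2ty+O(t^2),
$$
and then $b_0^3=3tv+3t^2(y-v)+O(t^3)$. ∎

Write $\sigma(r)=\sin r/r$ and $\bar d=\min(d,\pi)$.

**Lemma A.3.** *Suppose $\sec\le1$ and $\operatorname{inj}(M)\ge\pi$. Let $\ell=d(x,y)<\pi$, $e=\log_xy$ and $f=\log_yx$. For arbitrary $x',y'$, put*
$$
\alpha=\bar d(x,x'),\quad\xi=\sigma(\alpha)\log_xx',\qquad\beta=\bar d(y,y'),\quad\eta=\sigma(\beta)\log_yy'.
$$
*Then, with $\ell>0$ in (5),*
$$
\cos\bar d(x',y)\le\cos\ell\cos\alpha+\sigma(\ell)\langle\xi,e\rangle, \tag{4}
$$
$$
2\sin\tfrac{\bar d(x',y')}2\ge\sin\tfrac\ell2\,(\cos\alpha+\cos\beta)-\tfrac{\cos(\ell/2)}{\ell}\big(\langle\xi,e\rangle+\langle\eta,f\rangle\big), \tag{5}
$$
$$
\tfrac12d(x',y)^2\ge\tfrac12\ell^2+\ell\cot\ell\,(1-\cos\alpha)-\langle\xi,e\rangle, \tag{6}
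$$
$$
\tfrac12d(x',y')^2\ge\tfrac12\ell^2-\psi(\ell)(2-\cos\alpha-\cos\beta)-\langle\xi,e\rangle-\langle\eta,f\rangle. \tag{7}
$$

*Proof.* The hypotheses make $M$ a CAT(1) space [5, II.1A.6, II.4.9]. By Berestovskii's theorem [5, II.3.14], the Euclidean cone over $M$ is CAT(0). Its squared distance is $\rho^2+\rho'^2-2\rho\rho'\cos\bar d$, and away from the apex it is Riemannian.

Identify $M$ with $\{\rho=1\}$. The cone geodesic from $x$ to $x'$, parametrized on $[0,1]$, has initial velocity $(\cos\alpha-1)\partial_\rho+\xi$. In a CAT(0) space, the distance between the endpoints of two geodesics from $x$ is at least the distance between their initial velocities. This is (4).

The cone distance is convex along the pair of geodesics from $(x,y)$ to $(x',y')$. Its gradient in the first variable at $(x,y)$ is $\sin(\ell/2)\,\partial_\rho-\cos(\ell/2)\,e/\ell$. The tangent line inequality is (5).

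Finally, $s\mapsto\frac12\arccos^2s$ is convex and decreasing, and $\chi\mapsto2\arcsin^2(\chi/2)$ is convex and increasing. Their tangent lines at $s=\cos\ell$ and $\chi=2\sin(\ell/2)$ turn (4) into (6) and (5) into (7). For $\ell=0$, (7) is trivial. ∎

## Appendix B. $C^2$ continuity and existence

Put $g_0=\mathrm{id}$ and $g_i=s_{p_1}\circ\dots\circ s_{p_i}$. Define
$$
z_0=a_0,\quad z_i=g_{i-1}a_i\ \ (i>0),\qquad x_0=q_0^+,\quad x_i=g_{i-1}q_i^-\ \ (i>0).
$$
For $0<i<N$ we also have $z_i=g_ia_i$ and $x_i=g_iq_i^+$. Thus $d(z_i,z_{i+1})\le D$. The map $a\mapsto z$ is a diffeomorphism of $M^{N+1}$, since $g_i=s_{z_i}g_{i-1}$.

In the clamped case, $x_0=z_0$. In the natural case, $x_0$ is a midpoint of $z_0$ and $x_1$. The same holds at the other end. Up to a constant,
$$
\mathcal E=\sum_{i=1}^{N-1}d(z_i,x_i)^2+\frac12\sum_{i=1}^{N-2}d(x_i,x_{i+1})^2+\frac\kappa2\big(d(z_0,x_1)^2+d(x_{N-1},z_N)^2\big), \tag{8}
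$$
where $\kappa=1$ in the clamped case and $\kappa=\frac12$ in the natural case. We call the pairs in (8) *springs*. A configuration is regular exactly when all its springs are.

Transfer $v_i$, $w_i$ and $\delta_i$ to $T_{z_i}M$ by $g_i$, and assume that each $v_i$ is shortest. Put
$$
e_i^\pm=\log_{x_i}x_{i\pm1},\qquad u_i=-P_{v_i}v_i=\log_{x_i}z_i .
$$
Since $s_pE_p(v)s_p=E_p(-v)$, we have $P_{v_i}w_i=e_i^++e_i^-$. Hence
$$
F_i:=e_i^++e_i^-+2u_i=P_{v_i}\delta_i . \tag{9}
$$

If $c$ is the midpoint of a shortest geodesic from $x$ to $y$, then
$$
\tfrac12d(x',y')^2\le d(x',c)^2+d(c,y')^2. \tag{10}
$$
Equality holds at $(x',y')=(x,y)$, and the right side is smooth near that point. Apply this to each spring. For any choice of shortest geodesics, and any smooth motion of the $x_i$ with initial velocities $\dot x_i$, we get
$$
\mathcal E(t)\le\mathcal E(0)-t\sum_i\langle F_i,\dot x_i\rangle+O(t^2). \tag{11}
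$$
At a regular configuration, $\mathcal E$ is analytic with gradient $-F$.

We record one more consequence of (10). Put $c_i^\pm=\exp_{x_i}(e_i^\pm/2)$. Holding $x_0$ and $x_N$ fixed can only increase the energy of a competitor $x'$. So
$$
\mathcal E(x')-\mathcal E(x)\le\sum_{i=1}^{N-1}\big(f_i(x_i')-f_i(x_i)\big),\qquad f_i=d(\cdot,z_i)^2+d(\cdot,c_i^+)^2+d(\cdot,c_i^-)^2 . \tag{12}
$$

*Proof of Theorem 2.2.* (1) Apply Lemma A.2 on both sides of the knot $i$, reversing time on the left. The acceleration jumps by $6S_{v_i}^{-1}\delta_i$. By (9), all jumps vanish if and only if $F=0$.

(2) The function (8) is continuous and proper, so it has a minimizer. There (11) forces $F=0$ for every choice of shortest geodesics. If a spring were not regular, Lemma A.1(2) would give two choices with different values of $F_i$ at a free endpoint of that spring. This is impossible.

(3) On a Hadamard space, $d^2$ is jointly convex and $d(z_i,\cdot)^2$ has Hessian at least $2$. So $\mathcal E$ has Hessian at least $2$ on $M^{N-1}$, and it has only one critical point. ∎

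## Appendix C. Uniqueness below the threshold

We scale so that $K=1$, and assume $0<D<5\pi/12$. The case $D=0$ is trivial.

### C.1 Balanced configurations

Call $v$ *balanced* if $Tw_i=2v_i$ for $0<i<N$. Put $r_i=|u_i|$. Being balanced means that $r_i\le\pi/4$ and
$$
e_i^++e_i^-+m_iu_i=0,\qquad m_i\ge2,\qquad m_i=2\ \text{ if }r_i<\pi/4. \tag{13}
$$
Every short spline is balanced. So is every minimizer of $\mathcal E$ on $\{\max_i|v_i|\le\pi/4\}$: these are the Lagrange conditions, because $\nabla_v\mathcal E=-S\delta$ and $S_{v_i}v_i=v_i$. On this set all springs have length at most $D+\pi/2<\pi$, so they are regular.

We call the pairs $(x_i,x_{i+1})$ *edges*. At the ends, put $u_i=\log_{x_i}z_i$ as well. At a natural end we count the single edge twice, so (13) holds there with $m_i=2$. That edge has length at most $\frac12(D+\pi/4)<\pi/2$. At a clamped end, $u_i=0$.

**Lemma C.1.** *In a balanced configuration every edge has length at most $D$, every $d(z_j,x_{j\pm1})\le\frac65D$, and every $r_i\le\frac35D<\pi/4$. In particular, the configuration is a cubic spline.*

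*Proof. Step 1: edges.* Let $\ell$ be the greatest edge length. At an endpoint of such an edge, let $e$ be its vector and drop the index. By (13), $|e+mu|\le|e|$, so
$$
-\langle e,u\rangle\ge r^2,\qquad r\le\ell .
$$
This also holds at a clamped end. We apply Lemma A.3 to the edge, with its two anchors as $x'$ and $y'$. The sums below run over the two endpoints.

If $\ell\le\pi/2$, then (7) gives
$$
\tfrac12(D^2-\ell^2)\ge\sum\big(r\sin r-\psi(\ell)(1-\cos r)\big)\ge0,
$$
because $r\cot(r/2)\ge\pi/2\ge\psi(\ell)$. So $\ell\le D$.

If $\pi/2<\ell<\pi$, both endpoints have $r\le\pi/4$, and (5) gives
$$
2\sin\tfrac D2\ge\sum\Big(\sin\tfrac\ell2\cos r+\cos\tfrac\ell2\,\frac{r\sin r}\pi\Big).
$$
Each summand is concave in $\ell\in[\pi/2,\pi]$. At $\ell=\pi$ it is at least $1/\sqrt2$. At $\ell=\pi/2$ it decreases in $r$, so it is at least its value $5/8$ at $r=\pi/4$. This contradicts $\sin(D/2)<\sin(5\pi/24)<0.61$.

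*Step 2: distances to anchors.* Let $\Lambda=\max_{|i-j|=1}d(z_j,x_i)$, which is less than $\pi$, and let $\Lambda'=\min(\Lambda,\pi/2)$. We claim that
$$
r_j\le\Lambda/2\quad\text{for all }j,\qquad\text{and}\qquad r_j\le\Lambda'/2\quad\text{for }0<j<N .
$$
The claim is immediate at the ends, and also when $\Lambda\ge\pi/2$. If $\Lambda<\pi/2$ and $r_j>0$, use the convexity of $d(z_j,\cdot)$ on the open ball of radius $\pi/2$. It gives $\langle e_j^\pm,-u_j/r_j\rangle\le\Lambda-r_j$. Then (13) gives $2r_j\le2(\Lambda-r_j)$, as claimed.

It remains to show $\Lambda\le\frac65D$. Suppose $\Lambda=d(z_j,x_i)>D$, so that $x_i$ is not a clamped end. Let $n$ be the unit vector at $x_i$ pointing to $z_j$. If $t=d(x_i,y)\le\pi/2$ and $\rho=d(z_j,y)<\pi/2$, then
$$
b:=\langle\log_{x_i}y,n\rangle\ge\Lambda'-\rho . \tag{14}
$$
For $\Lambda<\pi/2$ this follows from the same convexity. For $\Lambda\ge\pi/2$, (4) gives $\sigma(t)b\ge\cos\rho>0$. Since $b\le t$, we get $\sin b\ge\cos\rho$, which is (14).

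Taking $y=z_i$ gives $\langle u_i,n\rangle\ge\Lambda'-D>0$. Taking $y=x_j$ gives $\langle\log_{x_i}x_j,n\rangle\ge\Lambda'/2$. If $j$ is an end, this last bound holds directly, because $x_j$ is $z_j$ or the midpoint of $z_j$ and $x_i$. The other edge at $x_i$ has length at most $D$. So (13) yields
$$
0\ge\tfrac12\Lambda'-D+2(\Lambda'-D).
$$
Thus $\Lambda'\le\frac65D<\pi/2$, and hence $\Lambda\le\frac65D$. Therefore $r_i<\pi/4$ and $m_i=2$ for all $i$, which means $F=0$. ∎

### C.2 A sharp lower bound for the energy

From now on $D<\rho_*$, so $\psi(D)<1$. At a vertex that is not a clamped end, with edge lengths $\ell$ and $\ell'$, put
$$
\mu=2r\cot r-\psi(\ell)-\psi(\ell').
$$

**Lemma C.2.** *In a balanced configuration, $\sigma(r)\mu\ge2-2\psi(D)$ at each such vertex.*

*Proof.* Write $t=1-\cos r$, $\sigma=\sigma(r)$ and $Q=\psi(\ell)+\psi(\ell')\le2\psi(D)$. The claim is equivalent to $2\psi(D)-\sigma Q\ge2t$.

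Since $m=2$, the edge vector $e$ of length $\ell$ satisfies $-\langle e,u\rangle=r^2+\frac14(\ell^2-\ell'^2)$. Apply (7) to this edge and its anchors. It gives $\frac12(D^2-\ell^2)\ge B+\tilde B$, where
$$
B=r\sin r+\tfrac14\sigma\,(\ell^2-\ell'^2)-\psi(\ell)t,
$$
and $\tilde B$ is the corresponding term at the other endpoint, or $0$ if that endpoint is clamped.

All edges have length at most $D$. Also $\psi(\ell)\le1$, $\sigma\le1$ and $r\sin r\ge1-\cos r$. Hence $\tilde B\ge-\frac14(D^2-\ell^2)$, and so $\frac34(D^2-\ell^2)\ge B$. Adding the same inequality with $\ell$ and $\ell'$ exchanged gives
$$
\tfrac34(2D^2-\ell^2-\ell'^2)\ge2r\sin r-Qt\ge0 .
$$

The function $\psi(\ell)/\ell^2$ is increasing, so
$$
2\psi(D)-Q\ge\frac{\psi(D)}{D^2}\,(2D^2-\ell^2-\ell'^2).
$$
The inequality $x\cot x\le1-x^2/3$ at $x=D/2$ gives $\psi(D)/D^2\ge\frac12(1+\psi(D)/6)\ge\frac12(1+Q/12)$. Therefore
$$
2\psi(D)-\sigma Q\ge(1-\sigma)Q+\tfrac23\big(1+\tfrac Q{12}\big)(2r\sin r-Qt).
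$$
The right side is concave in $Q\in[0,2]$, so it suffices to check the endpoints. At $Q=0$ it is $\frac43r\sin r\ge2t$. At $Q=2$ it exceeds $2t$ by
$$
2(1-\sigma)+\tfrac{14}9r\sin r-\tfrac{32}9t\ \ge\ \tfrac19r^2-\tfrac{23}{180}r^4-\tfrac2{405}r^6\ \ge\ 0,
$$
by the alternating Taylor series and $r^2\le\pi^2/16<0.62$. ∎

**Proposition C.3.** *There is exactly one balanced configuration, and it is the unique minimizer of $\mathcal E$. Let $H$ be the Hessian of $\mathcal E$ there, carried to $\bigoplus_iT_{z_i}M$ by parallel transport, and let $S=\operatorname{diag}(S_{v_i})$. Then*
$$
2-2\psi(D)\ \le\ S^{1/2}HS^{1/2}\ \le\ 6+D^2 . \tag{15}
$$

The lower bound for the energy below plays the role that convex relaxations play in chordal smoothing of sphere-valued signals [6].

*Proof.* A balanced configuration $x$ exists by §C.1. Let $x'$ be any competitor, and put $\alpha_i=\bar d(x_i,x_i')$. Apply (6) to each pair $(x_i,z_i)$, with weight $2$ in the interior and weight $1$ at natural ends. Apply (7) to each edge, and add. The linear terms cancel by (13), leaving
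$$
\mathcal E(x')-\mathcal E(x)\ge\sum_{i=1}^{N-1}\mu_i(1-\cos\alpha_i)+\frac12\sum_{\text{natural ends}}\mu_i(1-\cos\alpha_i).
$$
All $\mu_i$ are positive by Lemma C.2. So every balanced configuration is the unique minimizer, and $H\ge\operatorname{diag}(\mu_i)$. Since $S_{v_i}\ge\sigma(r_i)$, Lemma C.2 gives the lower bound in (15).

For the upper bound, use (12) and Hessian comparison with curvature $-1$. An edge of length $\ell$ contributes at most $\ell\coth(\ell/2)\le2+D^2/6$ to the Hessian of $f_i$. The anchor contributes at most $2r\coth r$. Also $S_{v_i}\le\sinh r/r$. Hence $S^{1/2}HS^{1/2}$ is bounded by the maximum over the vertices of
$$
2\cosh r+\frac{\sinh r}r\Big(4+\frac{D^2}3\Big).
$$
For $r\le\pi/4$ we have $2\cosh r\le2+1.06r^2$ and $\sinh r/r\le1+0.172r^2$. With $4+D^2/3\le4.58$ and $r\le\frac35D$, the displayed quantity is at most $6+D^2/3+1.85r^2\le6+D^2$. ∎

## Appendix D. Convergence of the algorithm

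### D.1 Limit points

The damped step is the convex combination
$$
v_i+\tau h_i=(1-2\tau)v_i+2\tau\cdot\tfrac12Tw_i .
$$
By (9) and Lemma A.1, $\nu(\frac12Tw_i)\le1$. So every $v_i$ remains shortest. In the truncated variant, $K|v_i|\le\pi/4$ is preserved as well. The energies decrease and converge, and the iterates are bounded.

Let $v$ be a limit point. Pass to a subsequence along which the chosen shortest geodesics also converge, and define $\delta$, $h$ and $F$ at $v$ by their limits.

*No move of step 2 or 3 can lower $\mathcal E$ to first order at $v$.* Otherwise that move would be strictly acceptable at $v$ for some fixed dyadic $\tau_0$. By continuity it would be acceptable far along the subsequence. The energy would then drop by a fixed amount infinitely often, which is impossible. By (1) and (11), we conclude that
$$
\langle S\delta,h\rangle\le0 .
$$

*Plain variant.* Here $h=\delta$ and $S\ge0$, so $S\delta=0$. We show that $v$ is regular.

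- If some $v_i$ is not regular, put $e=u_i$. Then $\langle F_i,e\rangle=-\langle\delta_i,v_i\rangle=-\langle S_{v_i}\delta_i,v_i\rangle=0$.
- If all $v_i$ are regular, then $S$ is invertible and $F=0$. If another spring is not regular, let $e$ be its chosen vector at a free endpoint $x_i$.

In both cases $\langle F_i,e\rangle=0$, and Lemma A.1(2) gives a second shortest vector $e'\ne e$ for the same spring. Using $e'$ changes $F_i$ by a positive multiple of $e'-e$, and $\langle e'-e,-e\rangle>0$. By (11), the probe in the direction $-e$ lowers $\mathcal E$ to first order. This is a contradiction. So $v$ is regular, $\delta=0$, and $v$ is a spline.

*Truncated variant* ($K=1$, $D<\rho_*$). Here $S\ge\sigma(\pi/4)>0.9$. At each vertex write $\bar w=Tw$ and $w=\lambda\bar w$ with $\lambda\ge1$. Then
$$
\langle S\delta,h\rangle=\langle Sh,h\rangle+(\lambda-1)\langle S\bar w,\bar w-2v\rangle .
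$$
Suppose $\lambda>1$, so that $|\bar w|\ge|2v|$. Split $\bar w$ into components parallel and orthogonal to $v$. Since $Sv=v$ and $S\ge\frac12$,
$$
\langle S\bar w,\bar w\rangle\ge\tfrac12\big(|\bar w_\parallel|^2+|\bar w|^2\big)\ge|\bar w_\parallel||\bar w|\ge\langle\bar w,2v\rangle=\langle S\bar w,2v\rangle .
$$
So $\langle S\delta,h\rangle\ge0.9|h|^2$ in every case. Hence $h=0$, and $v$ is balanced.

### D.2 Proof of Theorem 3.1

We use the Łojasiewicz argument of Absil, Mahony and Andrews [1]. Let $x^*$ be a limit point, and put $\Delta_k=\mathcal E(x^k)-\mathcal E(x^*)\ge0$. Below, $c$ and $C$ denote positive constants.

Near $x^*$, the energy is analytic and $S$ is uniformly positive. Thus
$$
\mathcal E(v+\tau\delta)\le\mathcal E(v)-c\tau|\delta|^2+C\tau^2|\delta|^2,
$$
and a fixed dyadic $\tau_0$ is acceptable there. So, for large $k$ with $x^k$ near $x^*$,
$$
\Delta_k-\Delta_{k+1}\ge c\,|\nabla\mathcal E(x^k)|^2,\qquad\Delta_k-\Delta_{k+1}\ge c\,d(x^k,x^{k+1})^2 .
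$$
The second bound follows from acceptability, since the exponential map is Lipschitz on bounded sets.

If some $\Delta_k=0$, the sequence is eventually constant. Otherwise, the Łojasiewicz inequality for analytic functions gives $|\nabla\mathcal E|\ge c|\mathcal E-\mathcal E(x^*)|^\alpha$ near $x^*$, for some $\alpha\in[\frac12,1)$. By concavity,
$$
\Delta_k^{1-\alpha}-\Delta_{k+1}^{1-\alpha}\ge(1-\alpha)\Delta_k^{-\alpha}(\Delta_k-\Delta_{k+1})\ge c\,d(x^k,x^{k+1}).
$$
The left side telescopes. Once an iterate with large $k$ is close enough to $x^*$, the sequence therefore stays near $x^*$ and has finite length. It converges to $x^*$.

If the Hessian at $x^*$ is invertible, we may take $\alpha=\frac12$. Then $\Delta_{k+1}\le(1-c)\Delta_k$, and the convergence is linear. On a Hadamard space this is always the case.

For general $M$, consider the smooth map
$$
\Psi(z_0,x,z_N)=\Big(z_0,\ \big(\exp_{x_i}(-\tfrac12(e_i^++e_i^-))\big)_{0<i<N},\ z_N\Big)\in M^{N+1}.
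$$
It is defined wherever the springs of (8), other than the pairs $(z_i,x_i)$, are regular. A spline $x$ with unfolded anchors $z$ satisfies $\Psi(z_0,x,z_N)=z$. Near it, $F$ vanishes identically when the anchors are given by $\Psi$.

The derivative of $F$ in $(z_1,\dots,z_{N-1})$ is $2\operatorname{diag}(d\log_{x_i})$, which is invertible. Differentiating the identity in $x$ shows that the Hessian is singular exactly when $d\Psi$ is. By Sard's theorem, this occurs only for a null set of $z$, hence for a null set of $a$. ∎

### D.3 Proof of Theorem 3.2(1) and (2)

Part 1 follows from §C.1, Lemma C.1 and Proposition C.3. By §D.1, every limit point of the truncated variant is balanced, so the iterates converge to $v^*$. There $|w_i|=2|v_i^*|<\pi/2$, so the truncation is eventually inactive.

In the variables $v$, the gradient of $\mathcal E$ is $-S\delta$, and its Hessian at a spline is $SHS$. The Jacobian of (2) there is therefore
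$$
I-\tfrac14HS,\qquad\text{which is similar to}\qquad I-\tfrac14S^{1/2}HS^{1/2}. \tag{16}
$$
By (15) and $D^2\le2\psi(D)$, its eigenvalues lie in $[-\theta,\theta]$.

As $v\to v^*$, Taylor's formula and (15) give
$$
\mathcal E(v)-\mathcal E(v+\tfrac14\delta)\ge\frac{8-(6+D^2)}{32}\langle S\delta,\delta\rangle-o(|\delta|^2)\ge\big(0.12-o(1)\big)\,|\tfrac14\delta|^2,
$$
where we used $D^2<1.72$ and $S>0.9$. So $\tau=\frac14$ is eventually acceptable, and the algorithm then coincides with (2). The rate follows from (16), because for each $\varepsilon>0$ the Jacobian has norm at most $\theta+\varepsilon$ in a suitable norm. ∎

### D.4 Proof of Theorem 3.2(3)

Assume $0\le\sec\le1$. Fix a vertex and drop its index. Put
$$
b=\tfrac14h,\qquad x'=\exp_z(v+b),\qquad\zeta=P_v^{-1}\log_xx'.
$$
The vectors $v$, $b$ and $v+b$ all have length at most $\pi/4$. By (12), it suffices to prove $f(x')-f(x)\le-\frac12|b|^2$.

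We first show that $|\zeta-b|\le\frac12|b|$, by a Jacobi field estimate in the style of Karcher [11]. Let $y(t)=b+(1-t)v$, so $|y|\le\pi/4$. The curve $t\mapsto E_z(tv)\exp_zy(t)$ joins $x'$ to $\exp_x(P_vb)$. Its speed is
$$
\big|(\cos\sqrt{R_y}-S_y)v\big|\le\tfrac13|R_yv|\le\tfrac13|y|\,|y\wedge v|\le\tfrac13|y||v||b|\le0.21|b|,
$$
because $|\cos s-\sigma(s)|\le s^2/3$ and $y\wedge v=b\wedge v$. The curve thus stays within distance $1$ of $x$, where $\|d\log_x\|\le1/\sin1<1.2$. This proves the claim.

Toponogov's hinge comparison at $z$ gives $|\zeta|\le|b|$. At $x$ it gives
$$
|v+b|\le|v+\zeta|,\qquad d(x',c^\pm)\le\big|P_v\zeta-\tfrac12e^\pm\big| .
$$
With $w=\lambda\bar w$ and $\bar w=2v+4b$ as in §D.1, it follows that
$$
f(x')-f(x)\le3|\zeta|^2-4\langle\zeta,b\rangle-(\lambda-1)\langle\zeta,\bar w\rangle .
$$
The first two terms equal $|\zeta|^2-2|b|^2+2|\zeta-b|^2$, which is at most $-\frac12|b|^2$.

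If $\lambda>1$, then $|\bar w-4b|\le|\bar w|$, so $\langle b,\bar w\rangle\ge2|b|^2$. Also $|v+b|\le|v+\zeta|$ gives $2\langle\zeta-b,v\rangle\ge|b|^2-|\zeta|^2\ge0$. Hence
$$
\langle\zeta,\bar w\rangle=\langle b,\bar w\rangle+2\langle\zeta-b,v\rangle+4\langle\zeta-b,b\rangle\ge2|b|^2-2|b|^2=0,
$$
and the last term in the bound for $f(x')-f(x)$ is nonpositive. ∎
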